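\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\s{\sigma}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\brF}{\breve F}
\newcommand{\brW}{\breve W}
\newcommand{\brI}{\breve{\mathcal I}}
\newcommand{\brK}{\breve{\mathcal K}}
\newcommand{\brbS}{\breve{\mathbb S}}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\fka}{\mathfrak a}
\newcommand{\kk}{\mathbf k}
\newcommand{\tk}{\tilde\kappa}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Str}{Str}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nearest points and connected components]{Nearest points and the connected components of affine Deligne-Lusztig varieties}
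\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Zhou determined the connected components of the union $X(\{\mu\},b)_K$ of affine Deligne-Lusztig varieties for basic $b$ at arbitrary parahoric level. We give a short proof of their theorem, valid for every reductive group over a non-archimedean local field. We take a point of a component that is nearest to a base point, and count dimensions in its Schubert cell. The proof needs no line bundles, no Deligne-Lusztig reduction, no generators of the $\s$-centralizer and no result on classical Deligne-Lusztig varieties. The same count gives their theorem on nonbasic classes in residually split groups.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Let $G$ be a connected reductive group over a non-archimedean local field $F$. Write $\brF$ for the completed maximal unramified extension of $F$, $\s$ for its Frobenius and $\Gamma_0$ for the inertia group. A conjugacy class $\{\mu\}$ of geometric cocharacters, an element $b\in G(\brF)$ and a $\s$-stable parahoric subgroup $\brK$ determine a closed subscheme
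$$X(\{\mu\},b)_K=\{g\brK\in G(\brF)/\brK;\ g\inv b\s(g)\in\brK\Adm(\{\mu\})\brK\}$$
of the partial affine flag variety. Its connected components enter the description of isogeny classes on Shimura varieties modulo $p$.

At hyperspecial level they were found by Viehmann \cite{Vi}, by Chen, Kisin and Viehmann \cite{CKV} and by Nie \cite{Ni18}. For general $G$ and $\brK$, He and Zhou proved the following result \cite[Theorem 0.1]{HZ}. Here $\mu$ is called {\it essentially noncentral} if its projection to every $F$-simple factor of $G_{\rm ad}$ is noncentral.

\begin{theorem}\label{main}
Suppose that $\mu$ is essentially noncentral and that $[b]\in B(G,\{\mu\})$ is basic. Then
$$\pi_0(X(\{\mu\},b)_K)\cong\pi_1(G)_{\Gamma_0}^\s.$$
\end{theorem}

The purpose of this paper is to give a short proof of this theorem. When $F$ has characteristic $p$, it is assumed in \cite[\S4]{HZ} that $G$ is tamely ramified and that $p$ does not divide the order of $\pi_1(G_{\rm ad})$. Our proof needs neither assumption.

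\subsection{} The method also gives the second main result of He and Zhou \cite[Theorem 0.2]{HZ}, for which we keep their standing assumptions. Let $\Str(b)$ be the set of $\s$-straight elements $w$ of the Iwahori-Weyl group with $\dot w\in[b]$, and let $M_w$ be the centralizer of the Newton point of $w$.

\begin{theorem}\label{main2}
Suppose that $G$ is residually split and that $[b]\in B(G,\{\mu\})$ is essentially nontrivial in its Levi subgroup. Then there is a surjection
$$\coprod_{w\in\Str(b)}\pi_1(M_w)_{\Gamma_0}\twoheadrightarrow\pi_0(X(\{\mu\},b)_K).$$
\end{theorem}

The terminology, and a version for every $[b]\in B(G,\{\mu\})$, can be found in \S\ref{second} and \S\ref{parahoric}.

\subsection{} Let us recall the known proofs. The argument of \cite{HZ} has two steps. The first connects every point to a $\s$-straight stratum. It uses the Deligne-Lusztig reduction of \cite{He14}, the theory of minimal length elements of \cite{HN}, and the quasi-affineness of the irreducible components of the strata. For the last of these, the Picard group and the ample cone of the Witt vector affine flag variety are computed. The second step connects the points of the straight stratum with one another. It uses explicit generators of the $\s$-centralizer of $b$ and G\"ortz's connectedness theorem \cite{Go} for classical Deligne-Lusztig varieties.

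For unramified groups over function fields, Nie \cite[Proposition 3.7]{Ni18} has a proof of the first step without line bundles. It relies on \cite{HN}, on the reduction to a Levi subgroup for $P$-alcoves and on Lang's theorem. Over $p$-adic fields, Gleason, Lim and Xu \cite{GLX} have settled the much more general Hodge-Newton irreducible case, by means of $p$-adic shtukas, local models and $p$-adic Hodge theory.

None of these results is used in our proof of Theorem \ref{main}. Apart from the standard description of Schubert cells and their closures, the ingredients are:

\begin{itemize}
\item a dimension count for galleries with fixed end points;
\item Krull's principal ideal theorem;
\item the finiteness of a variety that is both affine and projective.
\end{itemize}

In particular, the Picard group plays no role, and we do not reprove the results of \cite{HZ} about it.

\subsection{} Here is the argument at Iwahori level. Put $\phi=b\s$ and let $d$ be the gallery distance. Fix a point $e$ of the affine flag variety and a connected component $Y$. Choose $c\in Y$ nearest to $e$, and let $O\cong\mathbb A^n$ be the Schubert cell centered at $e$ that contains $c$. Since $Y$ misses the boundary of $O$, the set $Y\cap O$ is finite.

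Now consider the variety $R$ of all pairs in $O\times\phi(O)$ with admissible relative position. The graph of $\phi$ is cut out in $R$ by $n$ equations, so $R$ has dimension at most $n$ at $(c,\phi c)$. On the other hand, counting galleries shows that this dimension is at least
$$n+\tfrac12\bigl(d(c,\phi c)-d(e,\phi e)\bigr).$$
Hence $d(c,\phi c)\le d(e,\phi e)$. For basic $b$ we can take $e$ with $d(e,\phi e)=0$ in the component of the flag variety containing $Y$, and then $d(c,\phi c)=0$. This replaces the first step. If $c\ne e$, moving the second member of a pair along a suitable projective line gives a subvariety of $R$ of dimension $n+1$. Hence $c=e$. This replaces the second step.

\subsection{} Several ideas are borrowed. He and Zhou already play projectivity against quasi-affineness. They do so on a minimal stratum meeting $Y$, whereas we do so on a minimal Schubert cell meeting $Y$, whose affineness is standard. The pieces used in \S\ref{chains} are those of Deodhar's decomposition \cite{De}; see \cite{Ha} for affine flag varieties. Cutting a Deligne-Lusztig variety by orbits and studying the slices through galleries appears in \cite{GHKR} in the affine case and in \cite{Du} in the classical case. The use of a Frobenius-stable descent set in \S\ref{basic} goes back to Lusztig's study of Coxeter varieties \cite{Lu}. The passage to Levi subgroups in \S\ref{second} follows the plan of \cite[\S7]{HZ}. What appears to be new is Lemma \ref{nearest}, and the observation that it accounts for both steps.

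\section{Preliminaries}

\subsection{} Let $\mathbb F_q$ and $\kk$ be the residue fields of $F$ and $\brF$, and let $p$ be their characteristic. Choose a maximal $\brF$-split torus $S$, defined over $F$, whose apartment contains a $\s$-stable alcove $\fka$. Let $T$ be the centralizer of $S$ and $\brI$ the Iwahori subgroup of $\fka$. After conjugating $\brK$ by an element of $G(F)$, we may assume that $\brI\subset\brK$. A special vertex of $\fka$ identifies the apartment with $V=X_*(T)_{\Gamma_0}\otimes\mathbb R$. The Iwahori-Weyl group is then
$$\brW=X_*(T)_{\Gamma_0}\rtimes\brW_0=\brW_a\rtimes\Omega.$$
Here $\brW_0$ is the relative Weyl group, $\brW_a$ is the affine Weyl group, with set of simple reflections $\brbS$, and $\Omega$ is the group of elements of length zero. We write $t^\lambda$ for the translations, $\dot w$ for a representative of $w$, and $W_J$ for the subgroup generated by $J\subset\brbS$.

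The Kottwitz homomorphism $\tk:G(\brF)\to\pi_1(G)_{\Gamma_0}$ is $\s$-equivariant and trivial on parahoric subgroups. We use it to identify $\Omega$ with the abelian group $\pi_1(G)_{\Gamma_0}$. See \cite[\S7]{Ko97} and the appendix of \cite{PR}.

\subsection{}\label{flag} By a {\it variety} we mean the perfection of a separated $\kk$-scheme of finite type, described by its $\kk$-points. Subvarieties are locally closed, and $\mathbb A^n$, $\mathbb P^1$ and ``projective'' are understood up to perfection. Perfection does not change the topology, and every regular function has a $p$-power on a given model of finite type. Thus the usual dimension theory applies.

Let $\FL=G(\brF)/\brI$ and $Gr_K=G(\brF)/\brK$. They are increasing unions of projective varieties, and $\tk$ is locally constant on them. Define the relative position $\delta$ and the distance $d$ on $\FL$ by
$$\delta(g\brI,h\brI)=w\ \text{ if }\ g\inv h\in\brI\dot w\brI,\qquad d(c,c')=\ell(\delta(c,c')).$$
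For $e\in\FL$, $x\in\brW$ and $s\in\brbS$, set
$$O_x(e)=\{c\in\FL;\ \delta(e,c)=x\},\qquad L_s(e)=\{e\}\cup O_s(e).$$
The group $\Omega$ acts on $\FL$ on the right, by $g\brI\cdot\tau=g\dot\tau\brI$.

We need the following standard facts on Schubert cells and Demazure varieties. See \cite[\S8]{PR}, \cite{Ri13}, \cite{Ri16} in equal characteristic, and \cite[\S1.4]{Zhu}, \cite{BS} in mixed characteristic.

\smallskip

(a) If $\delta(c,c')=x$ and $\delta(c',c'')=y$, then $\delta(c,c'')=xy'$ for some $y'\le y$. If $\ell(xy)=\ell(x)+\ell(y)$, then $y'=y$, and forgetting $c'$ is an isomorphism from the space of such triples onto the space of pairs in relative position $xy$.

(b) The cell $O_x(e)$ is isomorphic to $\mathbb A^{\ell(x)}$. Its closure is the projective variety $\bigcup_{x'\le x}O_{x'}(e)$. The condition $\delta(c,c')\le x$ is closed on $\FL\times\FL$.

(c) The lines $L_s(c)$ are the fibers of an \'etale locally trivial $\mathbb P^1$-bundle over $\FL$.

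\smallskip

By (a), $d$ satisfies the triangle inequality. Also by (a), if $\delta(e,c)=y$, then on $L_s(c)$ the function $\delta(e,\cdot)$ equals $\min(y,ys)$ at one point and $\max(y,ys)$ at all others. By (b), taking the larger value is an open condition. So (c) gives:

\smallskip

(d) Let $f:Z\to O_y(e)$ be a morphism from an irreducible variety. Then
$$\{(z,c')\in Z\times\FL;\ c'\in L_s(f(z)),\ \delta(e,c')=\max(y,ys)\}$$
is a nonempty open subset of a $\mathbb P^1$-bundle over $Z$. It is therefore irreducible of dimension $\dim Z+1$.

\subsection{} Let $b\in G(\brF)$ and define
$$\phi:\FL\to\FL,\qquad g\brI\mapsto b\s(g)\brI.$$
This is a $\kk$-morphism, since $\FL$ is defined over $\mathbb F_q$ and $\phi$ is the $q$-Frobenius endomorphism followed by translation by $b$. We have $\delta(\phi c,\phi c')=\s(\delta(c,c'))$, so $\phi$ preserves $d$.

We call $C\subset\brW$ {\it closed} if it is finite and $w'\le w\in C$ implies $w'\in C$. Set
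$$X_w(b)=\{c\in\FL;\ \delta(c,\phi c)=w\},\qquad X_C(b)=\bigcup_{w\in C}X_w(b).$$
If $C$ is closed, then $X_C(b)$ is closed in $\FL$ by \S\ref{flag}(b).

\subsection{}\label{adm} For $\lambda\in X_*(T)_{\Gamma_0}$, let $\tau_\lambda$ be the element of $\Omega$ in $\brW_at^\lambda$, and put
$$\Adm(\lambda)=\{w\in\brW;\ w\le t^{u(\lambda)}\text{ for some }u\in\brW_0\}.$$
This is a closed subset of $\brW_a\tau_\lambda$ that contains $\tau_\lambda$. We call $\lambda$ {\it essentially noncentral} if every $F$-simple factor of $G_{\rm ad}$ has a root $a$, relative to $S$, with $\<a,\lambda\>\ne0$.

Choose $\mu\in\{\mu\}$ in $X_*(T)$, dominant for a Borel subgroup over $\brF$, and let $\underline\mu$ be its image in $X_*(T)_{\Gamma_0}$. By definition, $\Adm(\{\mu\})=\Adm(\underline\mu)$. As an element of $V=X_*(S)\otimes\mathbb R$, $\underline\mu$ is the average of the $\Gamma_0$-conjugates of $\mu$, all of which are dominant. Hence $\underline\mu$ is essentially noncentral if $\mu$ is.

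We write $B(G,\{\mu\})$ for Kottwitz's set of neutral acceptable $\s$-conjugacy classes \cite[\S6]{Ko97}. Its members have the same Kottwitz invariant as $\dot\tau_{\underline\mu}$. A basic class is determined by this invariant (\cite{Ko85}, \cite{Ko14}), so the basic member of $B(G,\{\mu\})$ is $[\dot\tau_{\underline\mu}]$.

\section{Galleries in the affine flag variety}\label{chains}

The following estimate involves neither $b$ nor $\s$.

\begin{proposition}\label{count}
Let $e,e'\in\FL$ and $w_1,\dots,w_r\in\brW$. Every point of the variety
$$P=\{(c_0,\dots,c_r);\ c_0=e,\ c_r=e',\ \delta(c_{i-1},c_i)=w_i\text{ for }1\le i\le r\}$$
lies on an irreducible subvariety of $P$ of dimension at least $\frac12\bigl(\sum_i\ell(w_i)-d(e,e')\bigr)$.
\end{proposition}

\begin{proof}
By \S\ref{flag}(a), replacing each $w_i$ by the factors of a reduced expression does not change $P$. So we may assume that $w_i\in\brbS\cup\Omega$ for all $i$.

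Fix $(c_0,\dots,c_r)\in P$ and put $y_i=\delta(e',c_i)$. Set
$$Z_i=\{(c'_0,\dots,c'_i);\ c'_0=e,\ \delta(c'_{j-1},c'_j)=w_j\text{ and }\delta(e',c'_j)=y_j\text{ for }1\le j\le i\}.$$
This variety contains $(c_0,\dots,c_i)$. Moreover $Z_0$ is a point, and $Z_r\subset P$ because $y_r=1$. We show by induction that $Z_i$ is irreducible. There are three kinds of steps.

(i) $w_i\in\Omega$. Then $\ell(y_i)=\ell(y_{i-1})$ and $Z_i\cong Z_{i-1}$.

(ii) $w_i=s\in\brbS$ and $y_i=y_{i-1}s<y_{i-1}$. Then $Z_i\cong Z_{i-1}$, by \S\ref{flag}(a) applied to the triple $(e',c'_i,c'_{i-1})$.

(iii) $w_i=s\in\brbS$ and (ii) does not hold. Then $y_i=\max(y_{i-1},y_{i-1}s)$ by \S\ref{flag}(a). Apply \S\ref{flag}(d) to the last projection $Z_{i-1}\to O_{y_{i-1}}(e')$. In the resulting variety, $Z_i$ is the nonempty open subset where $c'_i\ne c'_{i-1}$. So $Z_i$ is irreducible of dimension $\dim Z_{i-1}+1$.

Thus $Z_r$ is irreducible, and its dimension is the number $m$ of steps of kind (iii). Put $N=\sum_i\ell(w_i)$. The length of $y_i$ drops by one at each of the $N-m$ steps of kind (ii), and rises by at most one at each step of kind (iii). Hence
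$$0=\ell(y_r)\le d(e,e')-(N-m)+m,$$
that is, $2m\ge N-d(e,e')$.
\end{proof}

\section{First reduction theorem}\label{first}

\subsection{}\label{setup} Throughout this section, $b\in G(\brF)$ is arbitrary, $C\subset\brW$ is closed and $Y$ is a connected component of $X_C(b)$.

\begin{theorem}\label{red}
Let $e\in\FL$, and let $c$ be a point of $Y$ for which $d(e,c)$ is minimal. Then $$d(c,\phi c)\le d(e,\phi e).$$
\end{theorem}

With $e$ and $c$ as in the theorem, put
$$x=\delta(e,c),\qquad O=O_x(e),\qquad O'=O_{\s(x)}(\phi e).$$
Then $\phi$ maps $O$ to $O'$, and $(c,\phi c)$ is a point of
$$R=\{(c_1,c_2)\in O\times O';\ \delta(c_1,c_2)\in C\}.$$

\begin{lemma}\label{nearest}
If $Z$ is an irreducible subvariety of $R$ containing $(c,\phi c)$, then $\dim Z\le\ell(x)$.
\end{lemma}

\begin{proof}
The points of $\overline O\setminus O$ are nearer to $e$ than $c$ is, so $Y\cap O=Y\cap\overline O$. Since $Y$ is closed in $\FL$, this variety is both affine and projective by \S\ref{flag}(b). Hence

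(a) \quad $Y\cap O$ is finite.

Since $O'\cong\mathbb A^{\ell(x)}$, the locus $\{c_2=\phi c_1\}$ in $Z$ is the zero set of $\ell(x)$ regular functions. Let $Z'$ be an irreducible component of it through $(c,\phi c)$. By Krull's theorem,

(b) \quad $\dim Z'\ge\dim Z-\ell(x)$.

The first projection maps $Z'$ injectively onto a connected subset of $X_C(b)\cap O$ containing $c$. This subset lies in $Y\cap O$. So $\dim Z'=0$ by (a), and the lemma follows from (b).
\end{proof}

\subsection{Proof of Theorem \ref{red}}
Let $w=\delta(c,\phi c)\in C$. Consider the variety $P$ of Proposition \ref{count} for $e'=\phi e$ and $(w_1,w_2,w_3)=(x,w,\s(x)\inv)$. Forgetting the two end points identifies $P$ with the subvariety of $R$ where $\delta(c_1,c_2)=w$, which contains $(c,\phi c)$. Proposition \ref{count} and Lemma \ref{nearest} give
$$\tfrac12\bigl(2\ell(x)+\ell(w)-d(e,\phi e)\bigr)\le\ell(x).$$
Thus $\ell(w)\le d(e,\phi e)$. \qed

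\section{Connected components in the basic case}\label{basic}

\subsection{} In this section $\lambda\in X_*(T)_{\Gamma_0}$ is essentially noncentral and $\tau=\tau_\lambda$. We allow sets larger than $\Adm(\lambda)$, which will take care of parahoric level.

\begin{theorem}\label{conn}
Let $C$ be a closed set with $\Adm(\lambda)\subset C\subset\brW_a\tau$. Then $\tk$ maps $X_C(\dot\tau)$ onto $\pi_1(G)_{\Gamma_0}^\s$ with connected fibers. In particular, $\pi_0(X_C(\dot\tau))\cong\pi_1(G)_{\Gamma_0}^\s$.
\end{theorem}

Let $\theta=\Ad(\tau)\circ\s$. It is an automorphism of the Coxeter system $(\brW_a,\brbS)$. The hypothesis on $\lambda$ is used only through the next lemma (compare \cite[Lemma 6.6]{HZ}).

\begin{lemma}\label{support}
Every $\theta$-orbit in $\brbS$ contains an element $s$ with $s\tau\in\Adm(\lambda)$.
\end{lemma}

\begin{proof}
The connected components of the Dynkin diagram of $\brbS$ correspond to the $\brF$-simple factors of $G_{\rm ad}$. Each is preserved by $\Omega$, and $\s$ permutes transitively those belonging to one $F$-simple factor. So the given orbit contains an element $s$ of a component $J$ whose factor has a root $a$ with $\<a,\lambda\>\ne0$. Let $r\in\brW_0$ be the reflection in $a$, and consider
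$$z=t^\lambda rt^{-\lambda}r=t^{\lambda-r(\lambda)}=(t^\lambda\tau\inv)(t^{r(\lambda)}\tau\inv)\inv.$$
The first expression shows that $z\in W_J$, because $W_J$ contains $r$ and is normal in $\brW$. The second shows that $z$ has infinite order. Since $W_{J\setminus\{s\}}$ is finite, $s$ occurs in the reduced expressions of $z$. By the third expression, it occurs in those of $t^\lambda\tau\inv$ or in those of $t^{r(\lambda)}\tau\inv$. Hence $s\tau\le t^\lambda$ or $s\tau\le t^{r(\lambda)}$.
\end{proof}

\subsection{Proof of Theorem \ref{conn}}
We take $b=\dot\tau$. If $g\brI\in X_C(\dot\tau)$, then $\tk(g\inv\dot\tau\s(g))=\tau$, so $\tk(g)\in\Omega^\s$. Conversely, let $\gamma\in\Omega^\s$ and $e=\dot\gamma\brI$. As $\Omega$ is abelian, $\phi e=e\tau$. Thus $e\in X_C(\dot\tau)$ and $d(e,\phi e)=0$. It remains to show that every connected component $Y$ with $\tk(Y)=\{\gamma\}$ contains $e$.

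Choose $c\in Y$ nearest to $e$, and use the notation of \S\ref{setup}. Since $\tk(c)=\tk(e)$, we have $x\in\brW_a$. By Theorem \ref{red}, $\delta(c,\phi c)$ has length zero. It lies in $\brW_a\tau$, so $\phi c=c\tau$. Therefore
$$\s(x)=\delta(\phi e,\phi c)=\delta(e\tau,c\tau)=\tau\inv x\tau.$$
It follows that $\theta(x)=x$ and $O'=O\tau$.

Suppose that $x\ne1$. Then $\{s\in\brbS;\ xs<x\}$ is nonempty and $\theta$-stable. By Lemma \ref{support}, it contains an element $s$ with $s\tau\in C$. Set
$$Z=\{(c_1,c_2\tau);\ c_1\in O,\ c_2\in L_s(c_1)\cap O\}\subset O\times O'.$$
The pairs in $Z$ have relative position $\tau$ or $s\tau$, so $Z\subset R$. Taking $c_1=c_2=c$ shows that $(c,\phi c)\in Z$. Since $x=\max(x,xs)$, \S\ref{flag}(d) shows that $Z$ is irreducible of dimension $\ell(x)+1$. This contradicts Lemma \ref{nearest}. Hence $x=1$ and $e=c\in Y$. \qed

\begin{remark}
The proof applies to every $\tau\in\Omega$ and every nonempty closed set $C\subset\brW_a\tau$ such that $C\tau\inv$ meets each $\theta$-orbit in $\brbS$. This is an affine counterpart of the connectedness condition in \cite{Go}.
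\end{remark}

\section{Second reduction theorem}\label{second}

This section is not needed for Theorem \ref{main}.

\subsection{}\label{straight} An element $w\in\brW$ is {\it $\s$-straight} if $\ell(w\s(w)\cdots\s^{n-1}(w))=n\ell(w)$ for all $n\ge1$. For sufficiently divisible $n$ the product is a translation $t^\xi$, and we put $\nu_w=\xi/n\in V$. Let $M_w$ be the centralizer of $\nu_w$ in $G$. We quote four earlier results, in the generality in which they are quoted in \cite{HZ}.

\smallskip

(a) The set $\Str(b)$ is nonempty and lies in one $\s$-conjugacy class of $\brW$ \cite[Theorem 3.7]{He14}.

(b) If $w$ is $\s$-straight, every element of $\brI\dot w\brI$ is $\s$-conjugate to $\dot w$ under $\brI$ (\cite[\S4]{He14}, \cite{Ni15}).

(c) If $[b]\in B(G,\{\mu\})$, then $\Str(b)$ meets $\Adm(\{\mu\})$ \cite[Proposition 4.1 and its proof]{He16}.

(d) If $g\inv\dot w\s(g)=\dot w$, then $g\in M_w(\brF)$ \cite[Remark 6.5]{Ko85}.

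\subsection{}\label{levi} Assume that $G$ is residually split, that is, $\s$ acts trivially on $\brW$. Then $S$ splits over $F$, so $M_w$ is defined over $F$. The Iwahori-Weyl group $\brW(M_w)$ consists of the elements of $\brW$ whose linear part fixes $\nu_w$. The walls of $M_w$ are the walls in $V$ parallel to $\nu_w$. As base alcove of $M_w$ we take the alcove $\fka_w$ containing $\fka$. Its Iwahori subgroup is $\brI_w=\brI\cap M_w(\brF)$.

Let $w\in\Str(b)$, and define $\lambda_w$ by $w\in t^{\lambda_w}\brW_0$. Choose $n\ge 1$ such that $w^n$ is a translation. As $w$ commutes with $w^n$, it lies in $\brW(M_w)$. As $w$ is straight, $w\fka$ lies on a minimal gallery from $\fka$ to $w^n\fka$, and such a gallery crosses no wall parallel to $\nu_w$. Thus $w\fka_w=\fka_w$, and so

\smallskip

(a) $w$ has length zero in $\brW(M_w)$, and it is the element $\tau_{\lambda_w}$ for the group $M_w$.

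\smallskip

Let $\Adm^{M_w}(\lambda_w)$ be the admissible set for $M_w$, and let $X^{M_w}(\lambda_w,\dot w)\subset M_w(\brF)/\brI_w$ be the corresponding union of affine Deligne-Lusztig varieties. Following \cite{HZ}, we call $[b]$ {\it essentially nontrivial in its Levi subgroup} if $\lambda_w$ is essentially noncentral in $M_w$ for some $w\in\Str(b)$. By Lemma \ref{conj}(1) below, this then holds for all $w\in\Str(b)$. For each such $w$, choose $h_w\in G(\brF)$ with $h_w\inv b\s(h_w)=\dot w$.

\begin{theorem}\label{nonbasic}
Let $G$ be residually split, $[b]\in B(G,\{\mu\})$, and let $C\supset\Adm(\{\mu\})$ be closed. For $w\in\Str(b)$, the rule $m\brI_w\mapsto h_wm\brI$ defines a morphism $f_w:X^{M_w}(\lambda_w,\dot w)\to X_C(b)$ whose image contains $X_w(b)$. These morphisms induce a surjection
$$\coprod_{w\in\Str(b)}\pi_0(X^{M_w}(\lambda_w,\dot w))\twoheadrightarrow\pi_0(X_C(b)).$$
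\end{theorem}

\subsection{} We first relate Theorem \ref{red} to straight elements. In the next two statements $G$ need not be residually split.

\begin{lemma}\label{growth}
Let $v\in\Str(b)$. If $X_w(b)\ne\emptyset$ and $\ell(w)\le\ell(v)$, then $w\in\Str(b)$ and $\ell(w)=\ell(v)$.
\end{lemma}

\begin{proof}
Take $e\in X_v(b)$ and $c\in X_w(b)$. By \S\ref{flag}(a), for all $m,n\ge1$ we have
$$mn\,\ell(v)=d(e,\phi^{mn}e)\le2d(e,c)+m\,d(c,\phi^nc).$$
Letting $m$ grow, we get $d(c,\phi^nc)\ge n\ell(v)\ge n\ell(w)$. The case $n=1$ gives $\ell(w)=\ell(v)$. By \S\ref{flag}(a), $\delta(c,\phi^nc)=w_1\cdots w_n$ with $w_i\le\s^{i-1}(w)$. Since this product has length at least $n\ell(w)$, we have $w_i=\s^{i-1}(w)$ for all $i$, and $w$ is $\s$-straight. Finally $\dot w\in[b]$ by \S\ref{straight}(b).
\end{proof}

\begin{corollary}\label{meets}
If $C$ is closed, every connected component of $X_C(b)$ meets $X_w(b)$ for some $w\in\Str(b)\cap C$.
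\end{corollary}

\begin{proof}
Choose $v\in\Str(b)$ and $e\in X_v(b)$, and apply Theorem \ref{red} and Lemma \ref{growth}.
\end{proof}

Next we compare the admissible sets of $M_w$ and $G$.

\begin{lemma}\label{conj}
Let $G$ be residually split and $[b]\in B(G,\{\mu\})$. Then

(1) Any two elements of $\Str(b)$ are conjugate under $\brW_0$.

(2) For every $w\in\Str(b)$, we have $\Adm^{M_w}(\lambda_w)\subset\Adm(\lambda_w)\subset\Adm(\{\mu\})$.
\end{lemma}

\begin{proof}
(1) Let $w,w'\in\Str(b)$. By \S\ref{straight}(a), $w'=ywy\inv$ for some $y\in\brW$. The linear part $u\in\brW_0$ of $y$ sends $\nu_w$ to $\nu_{w'}$. Both $u\fka_w$ and $\fka_{w'}$ are alcoves of $M_{w'}$ with the origin in their closure. After multiplying $u$ on the left by an element of $\brW_0$ fixing $\nu_{w'}$, we may assume that they are equal. By \S\ref{levi}(a), $uwu\inv$ and $w'$ then have length zero in $\brW(M_{w'})$. They are conjugate under $yu\inv\in\brW(M_{w'})$, so they have the same image in the abelian group $\pi_1(M_{w'})_{\Gamma_0}$. Hence $uwu\inv=w'$.

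(2) Let $y\in\brW(M_w)$ and let $r$ be an affine reflection of $M_w$. In the Bruhat order of either group, $ry<y$ if and only if the wall of $r$ separates $\fka$ from $y\fka$. So a Bruhat inequality for $M_w$ is also one for $G$. This gives the first inclusion.

By (1), the set $\Adm(\lambda_w)$ does not depend on $w$. By \S\ref{straight}(c), we may therefore assume for the second inclusion that $w\in\Adm(\{\mu\})$. Recall that the translations in a $\brW_0$-orbit have the same length, and that one of them is of minimal length in its coset in $\brW_0\backslash\brW$. Let $t^\xi$ and $t^\eta$ be these representatives for the orbits of $\lambda_w$ and $\underline\mu$, and let $w_0$ be the longest element of $\brW_0$. Then $w_0t^\eta$ is the longest element of $\brW_0t^\eta\brW_0$. So the set of elements below it contains $w$ and is stable under $\brW_0$ on both sides. In particular $w_0t^\xi\le w_0t^\eta$.

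By the lifting property, a common factor may be added to or cancelled from a Bruhat inequality, provided that lengths add in both products. For $u\in\brW_0$ we thus obtain in turn
$$t^\xi\le t^\eta,\qquad t^{u(\xi)}u=ut^\xi\le ut^\eta=t^{u(\eta)}u,\qquad t^{u(\xi)}\le t^{u(\eta)}.$$
Hence $\Adm(\lambda_w)\subset\Adm(\{\mu\})$.
\end{proof}

\subsection{Proof of Theorem \ref{nonbasic}}
We have $(h_wm)\inv b\s(h_wm)=m\inv\dot w\s(m)$, so $f_w$ is well defined by Lemma \ref{conj}(2). By \S\ref{straight}(b), a point of $X_w(b)$ can be written as $g\brI$ with $g\inv b\s(g)=\dot w$. Then $m=h_w\inv g$ satisfies $m\inv\dot w\s(m)=\dot w$, so $m\in M_w(\brF)$ by \S\ref{straight}(d). By \S\ref{levi}(a), $m\brI_w\in X^{M_w}(\lambda_w,\dot w)$. Thus the image of $f_w$ contains $X_w(b)$. The surjectivity now follows from Corollary \ref{meets}. \qed

\section{From Iwahori level to parahoric level}\label{parahoric}

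\subsection{} Let $K\subset\brbS$ be the type of $\brK$ and put $C=W_K\Adm(\{\mu\})W_K$. This set lies in $\brW_a\tau_{\underline\mu}$, and it is closed by the subword description of the Bruhat order. Since $\brK\Adm(\{\mu\})\brK=\brI C\brI$, the inverse image of $X(\{\mu\},b)_K$ under $\FL\to Gr_K$ is $X_C(b)$. We obtain a surjective morphism
$$\pi:X_C(b)\to X(\{\mu\},b)_K$$
that is compatible with $\tk$.

\subsection{Proof of Theorem \ref{main}}
Replacing $b$ by a $\s$-conjugate changes $X(\{\mu\},b)_K$ by a left translation. By \S\ref{adm}, we may thus assume that $b=\dot\tau_{\underline\mu}$, and Theorem \ref{conn} applies with $\lambda=\underline\mu$. The fibers of $\tk$ on $X(\{\mu\},b)_K$ are the images under $\pi$ of its fibers on $X_C(b)$. So $\tk$ maps $X(\{\mu\},b)_K$ onto $\pi_1(G)_{\Gamma_0}^\s$ with connected fibers. As $\tk$ is locally constant, these fibers are the connected components. \qed

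\subsection{Proof of Theorem \ref{main2}}
For every $[b]\in B(G,\{\mu\})$, Theorem \ref{nonbasic} shows that the morphisms $\pi\circ f_w$ induce a surjection
\[\tag{a}\coprod_{w\in\Str(b)}\pi_0(X^{M_w}(\lambda_w,\dot w))\twoheadrightarrow\pi_0(X(\{\mu\},b)_K).\]
Suppose that $[b]$ is essentially nontrivial in its Levi subgroup. By \S\ref{levi}(a), Theorem \ref{conn} applies to $M_w$ and $\lambda_w$. Since $\s$ acts trivially on $\brW(M_w)$, it gives $\pi_0(X^{M_w}(\lambda_w,\dot w))\cong\pi_1(M_w)_{\Gamma_0}$. \qed

\begin{remark}
As in \cite[Theorem 8.3]{HZ}, it suffices in (a) to take those $w$ that are minimal in $W_Kw$. To see this, let $w\in\Str(b)$, $l=\ell(w)$ and $c_0\in X_w(b)$. If $sw<w$ for some $s\in K$, let $c_1\in L_s(c_0)$ be the point with $d(c_1,\phi c_0)=l-1$. Then $\pi(c_1)=\pi(c_0)$ and $d(c_1,\phi c_1)\le l$. By Lemma \ref{growth}, $\delta(c_1,\phi c_1)$ is again an element of $\Str(b)$ of length $l$.

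If this step can be carried out $n$ times, then $d(c_n,\phi^nc_0)\le n(l-1)$, while $d(c_0,\phi^nc_0)=nl$. So $d(c_0,c_n)\ge n$. But $\delta(c_0,c_n)$ lies in the finite group $W_K$. The process therefore stops, at a point of $X_{w'}(b)$ with $w'\in\Str(b)$ minimal in $W_Kw'$. Hence $\pi(c_0)$ lies in the image of $\pi\circ f_{w'}$.
\end{remark}

\begin{thebibliography}{GHKR}

\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[CKV]{CKV} M. Chen, M. Kisin and E. Viehmann, \emph{Connected components of affine Deligne-Lusztig varieties in mixed characteristic}, Compos. Math. \textbf{151} (2015), 1697--1762.

\bibitem[De]{De} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells}, Invent. Math. \textbf{79} (1985), 499--511.

\bibitem[Du]{Du} O. Dudas, \emph{Deligne-Lusztig restriction of a Gelfand-Graev module}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 653--674.

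\bibitem[GLX]{GLX} I. Gleason, D. G. Lim and Y. Xu, \emph{The connected components of affine Deligne-Lusztig varieties}, arXiv:2208.07195.

\bibitem[Go]{Go} U. G\"ortz, \emph{On the connectedness of Deligne-Lusztig varieties}, Represent. Theory \textbf{13} (2009), 1--7.

\bibitem[GHKR]{GHKR} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman, \emph{Dimensions of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{39} (2006), 467--511.

\bibitem[Ha]{Ha} T. Haines, \emph{Cellular pavings of fibers of convolution morphisms}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), Article 9.

\bibitem[He14]{He14} X. He, \emph{Geometric and homological properties of affine Deligne-Lusztig varieties}, Ann. of Math. \textbf{179} (2014), 367--404.

\bibitem[He16]{He16} X. He, \emph{Kottwitz-Rapoport conjecture on unions of affine Deligne-Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 1125--1141.

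\bibitem[HN]{HN} X. He and S. Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. \textbf{150} (2014), 1903--1927.

\bibitem[HZ]{HZ} X. He and R. Zhou, \emph{On the connected components of affine Deligne-Lusztig varieties}, Duke Math. J. \textbf{169} (2020), 2697--2765. Numbering as in arXiv:1610.06879.

\bibitem[Ko85]{Ko85} R. Kottwitz, \emph{Isocrystals with additional structure}, Compos. Math. \textbf{56} (1985), 201--220.

\bibitem[Ko97]{Ko97} R. Kottwitz, \emph{Isocrystals with additional structure. II}, Compos. Math. \textbf{109} (1997), 255--339.

\bibitem[Ko14]{Ko14} R. Kottwitz, \emph{$B(G)$ for all local and global fields}, arXiv:1401.5728.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. \textbf{38} (1976), 101--159.

\bibitem[Ni15]{Ni15} S. Nie, \emph{Fundamental elements of an affine Weyl group}, Math. Ann. \textbf{362} (2015), 485--499.

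\bibitem[Ni18]{Ni18} S. Nie, \emph{Connected components of closed affine Deligne-Lusztig varieties in affine Grassmannians}, Amer. J. Math. \textbf{140} (2018), 1357--1397. Numbering as in arXiv:1511.04677.

\bibitem[PR]{PR} G. Pappas and M. Rapoport, \emph{Twisted loop groups and their affine flag varieties}, with an appendix by T. Haines and M. Rapoport, Adv. Math. \textbf{219} (2008), 118--198.

\bibitem[Ri13]{Ri13} T. Richarz, \emph{Schubert varieties in twisted affine flag varieties and local models}, J. Algebra \textbf{375} (2013), 121--147.

\bibitem[Ri16]{Ri16} T. Richarz, \emph{Affine Grassmannians and geometric Satake equivalences}, Int. Math. Res. Not. (2016), 3717--3767.

\bibitem[Vi]{Vi} E. Viehmann, \emph{Connected components of closed affine Deligne-Lusztig varieties}, Math. Ann. \textbf{340} (2008), 315--333.

\bibitem[Zhu]{Zhu} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017), 403--492.

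\end{thebibliography}

\end{document}
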